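\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A short proof of robustness of strong solutions\\ to the compressible Navier--Stokes system}
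\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bella, Feireisl, Jin and Novotn\'y found an explicit radius within which the initial data of a smooth barotropic flow with slip boundary conditions can be perturbed without losing regularity on a given time interval. We give a short proof of their theorem. The two flows are compared only in $L^2$, the higher norms of the perturbed flow obey a linear differential inequality, and one interpolation closes the argument. On a domain of thickness $\ep$ we obtain the larger radius $\ep^{11/4}\exp(-CT/\ep^2)$. A small change in the proof gives a radius that is algebraic in $\ep$.
\end{abstract}

\medskip
\noindent{\bf Key words:} Compressible Navier--Stokes system, strong solutions, robustness, slip conditions, thin domains

\section{Introduction}

A strong solution is \emph{robust} on $[0,T]$ if all nearby initial data also generate strong solutions on $[0,T]$. For incompressible fluids, quantitative statements of this kind underlie the a posteriori regularity test of Chernyshenko, Constantin, Robinson and Titi \cite{CCRT} and the work of Raugel and Sell \cite{RS} on thin domains. Bella, Feireisl, Jin and Novotn\'y \cite{BFJN} proved such a statement for the compressible system
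\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\Sv(\nabla\vu), \label{i2}\\
\Sv(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)+\eta\Div\vu\,\mathbb{I},\qquad \mu>0,\ \eta\ge0, \label{i3}
\end{gather}
for the density $\vr$ and the velocity $\vu$, with the slip conditions
\begin{equation}\label{i4}
\vu\cdot\vn=0,\qquad [\Sv(\nabla\vu)\vn]\times\vn=0\qquad\text{on }\partial\Omega .
\end{equation}
Here $\vn$ is the outer normal, and $\Omega=\ep\cO\subset\mathbb{R}^3$, where $0<\ep\le1$ and the boundary of $\cO$ has prescribed regularity. The domain $\cO$ may be very large, so $\Omega$ may be a thin tube or shell. With $V=|\Omega|$, their theorem allows perturbations in $W^{1,4}\times W^{2,2}$ of size
\begin{equation}\label{i5}
\omega=\exp\Big[-C\big(\ep^{-16/5}+V^{-1/4}\ep^{-1}\big)T\Big]\min\big\{\ep^5,\ \ep^{3/2}V^{1/2}\big\}.
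\end{equation}

The proof in \cite{BFJN} shows that the difference of the two solutions remains small in strong norms. It combines three energy identities and a gradient estimate for that difference, bounds seven remainder integrals, and arrives at a superlinear differential inequality.

Our aim is to avoid all higher order energy estimates for the difference. As long as the velocity difference $\vw$ is under control in $W^{1,\infty}$, two linear estimates hold. The first keeps $\vw$ \emph{small} in $L^2$. The second, derived for the perturbed solution alone, gives at most \emph{exponential growth} of its $W^{2,4}$ norm. Interpolation between the two restores the control in $W^{1,\infty}$. It also produces a positive power of $T$, so short time intervals need no separate treatment.

The ingredients are known. The first estimate is a variant of the relative energy argument of Germain \cite{Ger} and Feireisl, Jin and Novotn\'y \cite{FJN}. The second uses the quantities of Cho, Choe and Kim \cite{CCK}, in the manner of the blow-up criteria of Huang, Li and Xin \cite{HLX} and Sun, Wang and Zhang \cite{SWZ}. Playing a small weak norm against a bounded strong one is a classical device, cf.\ Bona and Smith \cite{BS}. Apart from \cite{BFJN}, the closest work known to us is that of Feireisl and Sun \cite{FS}, who combine the relative energy with $L^p$ regularity estimates to treat perturbations of one-dimensional flows. Our contribution is the single bootstrap quantity \eqref{B}, which makes both estimates linear, and the resulting dependence on $\ep$ and $T$.

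Section \ref{k} contains the functional inequalities we need. The theorem is stated in Section \ref{m} and proved in Section \ref{u}. Section \ref{A} gives the algebraic radius.

\medskip
\noindent{\bf Notation:} Unless indicated otherwise, norms and integrals are taken over $\Omega$, and $\|\cdot\|_q$ is the $L^q$ norm. We set
\[
\cA\vz=-\Div\Sv(\nabla\vz),\qquad a(\vz,\vp)=\int\Sv(\nabla\vz):\nabla\vp,\qquad X=\{\vp\in W^{1,2}:\ \vp\cdot\vn|_{\partial\Omega}=0\}.
\]
Thus $a(\vz,\vz)\ge0$, and $\int\cA\vz\cdot\vp=a(\vz,\vp)$ if $\vz$ satisfies \eqref{i4} and $\vp\in X$. The coefficients $\mu,\eta$ and the pressure law are fixed throughout. The positive constants $c,C_1,C_2,\dots$, and those hidden in $\lesssim$, depend only on the parameters $\alpha,\beta,K,V_0,U,\underline\vr$ of Theorem \ref{T1}. In particular, they do not depend on $\ep$, $T$ or the perturbed data. The value of $c$ may change from line to line.

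\section{Preliminaries}\label{k}

\subsection{Inequalities on the model domain}

We say that $\cO$ is \emph{uniformly $C^4$ of type $(\alpha,\beta,K)$} if every boundary point can be written, in suitable Cartesian coordinates, as $(0,0,h(0))$ with $\|h\|_{C^4(\mathbb{R}^2)}\le K$, in such a way that within $\{(y,x_3):|y|<\alpha,\ |x_3-h(y)|<\beta\}$ the domain is given by $x_3<h(y)$ and its boundary by $x_3=h(y)$.

We use four classical inequalities, in which all norms and the form $a$ refer to $\cO$:
\begin{gather}
\|\nabla\vz\|_2^2\lesssim a(\vz,\vz)+\|\vz\|_2^2, \label{k1}\\
\|f\|_4\lesssim\|f\|_{W^{1,2}},\qquad \|f\|_\infty\lesssim\|f\|_{W^{1,4}}, \label{k2}\\
\|\vz\|_{W^{1,\infty}}\lesssim\|\vz\|_2^{1/11}\|\vz\|_{W^{2,4}}^{10/11}, \label{k3}\\
\|\vz\|_{W^{2,q}}\lesssim\|\cA\vz\|_q+\|\vz\|_q\qquad\text{for }q\in\{2,4\}\text{ and }\vz\in W^{2,q}\text{ satisfying \eqref{i4}}. \label{k4}
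\end{gather}
These are the inequalities of Korn \cite{Dain}, Sobolev \cite{Ad} and Gagliardo--Nirenberg \cite{Nir}, and the elliptic estimate for the Lam\'e system \cite{ADN} (see also \cite{Hoff}). Each is obtained by patching local estimates on pieces of fixed size, so the constants depend on the type of $\cO$ but not on its volume or diameter.

\subsection{Rescaling}

\begin{Lemma}
On $\Omega=\ep\cO$, $0<\ep\le1$, we have
\begin{gather}
\|\vz\|_4^2+\|\nabla\vz\|_2^2\lesssim a(\vz,\vz)+\ep^{-2}\|\vz\|_2^2, \label{k5}\\
\|f\|_4\lesssim\ep^{-3/4}\|f\|_{W^{1,2}},\qquad\|f\|_\infty\lesssim\ep^{-3/4}\|f\|_{W^{1,4}}. \label{k6}
\end{gather}
If $\vz\in W^{2,4}$ satisfies \eqref{i4} and $N(\vz)=\|\cA\vz\|_4+\ep^{-11/4}\|\vz\|_2$, then
\begin{equation}\label{k7}
\|\nabla^2\vz\|_4\lesssim N(\vz),\qquad\|\vz\|_{W^{1,\infty}}\lesssim\|\vz\|_2^{1/11}N(\vz)^{10/11}.
\end{equation}
\end{Lemma}

\begin{proof}
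Put $\zeta(y)=\vz(\ep y)$, so that $\|\nabla^j\zeta\|_{L^q(\cO)}=\ep^{j-3/q}\|\nabla^j\vz\|_q$. Then \eqref{k5} and \eqref{k6} follow from \eqref{k1} and \eqref{k2}. On $\cO$, inequality \eqref{k3} gives
\[
\|\zeta\|_4\le\|\zeta\|_2^{1/2}\|\zeta\|_\infty^{1/2}\lesssim\|\zeta\|_2^{6/11}\|\zeta\|_{W^{2,4}}^{5/11}.
\]
By Young's inequality we may therefore replace $\|\zeta\|_4$ by $\|\zeta\|_2$ in \eqref{k4}, which yields $\|\zeta\|_{W^{2,4}(\cO)}\lesssim\ep^{5/4}N(\vz)$. This proves the first part of \eqref{k7}. By \eqref{k3} again,
\[
\ep\|\vz\|_{W^{1,\infty}}\le\|\zeta\|_{W^{1,\infty}(\cO)}\lesssim\big(\ep^{-3/2}\|\vz\|_2\big)^{1/11}\big(\ep^{5/4}N(\vz)\big)^{10/11}=\ep\,\|\vz\|_2^{1/11}N(\vz)^{10/11}.\qedhere
\]
\end{proof}

\section{Main result}\label{m}

We assume that
\begin{equation}\label{m1}
p\in C^1[0,\infty)\cap C^2(0,\infty),\qquad p(0)=0,\qquad p'>0\ \text{ on }(0,\infty).
\end{equation}
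The data $[r_0,\vv_0]$ are \emph{admissible} if $r_0\in W^{1,4}$, $\inf r_0>0$, $\vv_0\in W^{2,2}$, and $\vv_0$ satisfies \eqref{i4}. A solution $[r,\vv]$ of \eqref{i1}--\eqref{i4} is \emph{strong} on $[0,\tau]$ if $\inf r>0$ and
\begin{gather*}
r\in C([0,\tau];W^{1,4}),\qquad\partial_tr\in C([0,\tau];L^2),\\
\vv\in C([0,\tau];W^{2,2})\cap L^2(0,\tau;W^{2,4}),\qquad\partial_t\vv\in L^\infty(0,\tau;L^2)\cap L^2(0,\tau;W^{1,2}).
\end{gather*}
The robustness theorem is formulated within the local existence theory of Cho, Choe and Kim \cite[Theorem 7]{CCK}, whose version for the slip conditions is recorded in \cite[Proposition 3.1]{BFJN}. We need only its qualitative form, without the sharper blow-up criterion stated there.

\begin{Proposition}\label{P1}
Admissible data generate a unique solution $[r,\vv]$ on a maximal interval $[0,T_{\max})$, $T_{\max}>0$, which is strong on $[0,\tau]$ for every $\tau<T_{\max}$. If $T_{\max}<\infty$, then $\|r\|_{W^{1,4}}+\|1/r\|_\infty+\|\vv\|_{W^{2,2}}$ is unbounded on $[0,T_{\max})$.
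\end{Proposition}

\begin{Theorem}\label{T1}
Let $\cO$ be a bounded, uniformly $C^4$ domain of type $(\alpha,\beta,K)$, and let $\Omega=\ep\cO$, $0<\ep\le1$, $|\Omega|\le V_0$. Assume \eqref{m1}. Let $[\vr,\vu]$ be a classical solution of \eqref{i1}--\eqref{i4} on $[0,T]$ with initial data $[\vr_0,\vu_0]$ and
\[
\sup_{0\le t\le T}\max\big\{\|\vr\|_{W^{1,\infty}},\ \|1/\vr\|_\infty,\ \|\vu\|_{W^{2,\infty}}\big\}\le U .
\]
Let $\underline\vr>0$. Then there is a constant $C=C(\alpha,\beta,K,V_0,U,\underline\vr)$ such that all admissible data with $r_0\ge\underline\vr$ and
\begin{equation}\label{m2}
\delta:=\|r_0-\vr_0\|_{W^{1,4}}+\|\vv_0-\vu_0\|_{W^{2,2}}\le\ep^{11/4}\exp\big(-C\ep^{-2}T\big)
\end{equation}
generate a unique strong solution on $[0,T]$. In particular, this holds if $\delta\le\omega$, with $\omega$ given by \eqref{i5}.

The constant $C$ can be chosen independently of $\underline\vr$ if $\ep\le\ep_0(\alpha,\beta,K,U)$. For general $\ep$, its dependence on $\underline\vr$ can be replaced by dependence on a positive lower bound for $T$.
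\end{Theorem}

\begin{Remark}
The case $\delta\le\omega$ is \cite[Theorem 3.1]{BFJN}. The constant there depends also on the diameter of $\Omega$, and on bounds for $\partial_t^j\vr$ in $W^{1,\infty}$ and $\partial_t^j\vu$ in $W^{2,\infty}$. The printed range $j=1,2$ has to be read as including $j=0$, since that case is used throughout \cite[Section 4.3.1]{BFJN}. We need only $j=0$.
\end{Remark}

\begin{Remark}
We regard the number $\underline\vr$ in the hypothesis $r_0\ge\underline\vr>0$ as given, whereas \cite{BFJN} does not list it among the parameters of $C$. By the last part of the theorem, this matters only if $\ep$ is of order one and, at the same time, $T\to0$. Then $\omega$ is not small and permits data arbitrarily close to vacuum, for which we claim no uniform constant. The proof in \cite{BFJN} does not cover such data either. It starts from the assumption $\|r_0-\vr_0\|_\infty\le\frac12\inf\vr$, under which we may take $\underline\vr=1/(2U)$.
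\end{Remark}

\section{Uniform estimates, proof of Theorem \ref{T1}}\label{u}

Let $[r,\vv]$ be the solution given by Proposition \ref{P1}, and suppose that $\delta\le\ep^{11/4}$. By \eqref{k6},
\begin{equation}\label{u0}
\|\log r_0\|_\infty+\|r_0\|_{W^{1,4}}+\|\vv_0\|_{W^{1,4}}+\|\vv_0\|_{W^{2,2}}\lesssim1 .
\end{equation}
We use repeatedly that $\|f\|_q\lesssim\|f\|_{\tilde q}$ for $q\le\tilde q$, because $|\Omega|\le V_0$. Put
\[
\vw=\vv-\vu,\qquad s=\log(r/\vr),\qquad D_t=\partial_t+\vv\cdot\nabla,\qquad\dot\vu=\partial_t\vu+\vu\cdot\nabla\vu .
\]
Since $\vr\dot\vu=-\cA\vu-\nabla p(\vr)$, we have $|\dot\vu|+|\partial_t\vu|\lesssim1$. Subtracting the equations for the two solutions gives
\begin{gather}
D_ts=-\Div\vw-\vw\cdot\nabla\log\vr, \label{u1}\\
rD_t\vw+\cA\vw+\nabla\big(p(r)-p(\vr)\big)=-(r-\vr)\dot\vu-r\,\vw\cdot\nabla\vu . \label{u2}
\end{gather}

\subsection{The bootstrap quantity}\label{SB}

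Define
\begin{equation}\label{B}
b=\|\vw\|_{W^{1,\infty}},\qquad m=1+b,\qquad B(\tau)=\int_0^\tau b\,\big(m+\|\partial_t\vv\|_2\big)\dt .
\end{equation}
The function $B$ is finite and continuous for $\tau\in[0,T]\cap[0,T_{\max})$, and $B(0)=0$. We fix such a $\tau$ with $B(\tau)\le1$ and work on $[0,\tau]$. The goal is to show that in fact $B(\tau)<1$.

By \eqref{u1}, $|D_ts|\lesssim b$, so integration along the trajectories of $\vv$ gives $|s|\lesssim1$. Next,
\[
\ddt\|\vw\|_4^4\le4b\,\|\vw\|_4^2\,\|\partial_t\vw\|_2,\qquad\text{hence}\qquad\|\vw(t)\|_4^2\le\|\vw(0)\|_4^2+2\int_0^\tau b\,\|\partial_t\vw\|_2\lesssim1 .
\]
Altogether,
\begin{equation}\label{u3}
1\lesssim r\lesssim1,\qquad\|\vv\|_4\lesssim1,\qquad\|\vv\|_{W^{1,\infty}}\lesssim m,\qquad\int_0^\tau m^2\dt\le T+2 .
\end{equation}

\subsection{Energy estimate for the difference}\label{SE}

By \eqref{m1} and \eqref{u3}, the functional $E=\frac12\int r\big(|\vw|^2+p'(\vr)s^2\big)$ is comparable to $\|\vw\|_2^2+\|s\|_2^2$, and $E(0)\lesssim\delta^2$. We multiply \eqref{u1} by $rp'(\vr)s$ and \eqref{u2} by $\vw$, and use the rule $\ddt\int rf=\int rD_tf$. The result is
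\begin{align*}
E'+a(\vw,\vw)={}&\int\big[p(r)-p(\vr)-rp'(\vr)s\big]\Div\vw+\frac12\int rs^2D_tp'(\vr)\\
&-\int\vw\cdot\big[(r-\vr)\dot\vu+r\,\vw\cdot\nabla\vu+rp'(\vr)s\,\nabla\log\vr\big].
\end{align*}
Since $r=\vr e^s$ with $s$ bounded, the first bracket is $O(s^2)$ and the second is $O(|s|+|\vw|)$. Moreover, $|\Div\vw|+|D_tp'(\vr)|\lesssim m$. Thus $E'\lesssim mE$, and Gronwall's lemma gives
\begin{equation}\label{u4}
\|\vw\|_2\le C_1\delta\,e^{C_1T}\qquad\text{on }[0,\tau].
\end{equation}
From now on we assume that $\delta\le\ep^{11/4}e^{-C_1T}$, so that $\ep^{-11/4}\|\vw\|_2\lesssim1$.

\subsection{Higher order estimates for the perturbed solution}\label{SH}

Put $\vg=\nabla\log r$ and
\[
Y^2=\big(1+\|\vg\|_4^4\big)^{1/2}+\int r|\partial_t\vv|^2,\qquad Z=\|\partial_t\vv\|_4+\|\nabla\partial_t\vv\|_2+mY .
\]
Note that $m,Y\ge1$. We write the equations for $[r,\vv]$ as
\begin{equation}\label{u5}
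\partial_tr=-r(\vv\cdot\vg+\Div\vv),\qquad r\,\partial_t\vv+\cA\vv+\nabla p(r)=-r\,\vv\cdot\nabla\vv .
\end{equation}
With \eqref{u0}, they give $Y(0)\lesssim1$. With \eqref{u3}, they give $\|\partial_tr\|_4\lesssim mY$ and
\[
\|\cA\vv\|_4\lesssim\|\partial_t\vv\|_4+\|\vg\|_4+\|\vv\|_4\|\nabla\vv\|_\infty\lesssim Z .
\]
Hence $N(\vw)\lesssim Z$, and \eqref{k7} yields
\begin{equation}\label{u6}
\|\nabla^2\vv\|_4\lesssim Z,\qquad b\lesssim\|\vw\|_2^{1/11}Z^{10/11}.
\end{equation}

\medskip\noindent\emph{The density gradient.}
Differentiating $D_t\log r=-\Div\vv$ gives $D_tg_i=-\partial_i\vv\cdot\vg-\partial_i\Div\vv$. Therefore $\ddt\|\vg\|_4^4\lesssim m\|\vg\|_4^4+\|\vg\|_4^3\|\nabla^2\vv\|_4$, and by \eqref{u6},
\begin{equation}\label{u7}
\ddt\big(1+\|\vg\|_4^4\big)^{1/2}\lesssim YZ .
\end{equation}

\medskip\noindent\emph{The time derivative.}
We differentiate the momentum equation in time and test it with $\partial_t\vv\in X$. Using $\int\partial_tr\,|\partial_t\vv|^2=2\int r(\vv\cdot\nabla\partial_t\vv)\cdot\partial_t\vv$, we obtain
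\begin{equation}\label{u8}
\begin{split}
\frac12\ddt\int r|\partial_t\vv|^2+a(\partial_t\vv,\partial_t\vv)={}&\int p'(r)\,\partial_tr\,\Div\partial_t\vv\\
&-\int\big[\partial_tr\,\vv\cdot\nabla\vv+r\,\partial_t\vv\cdot\nabla\vv+2r\,\vv\cdot\nabla\partial_t\vv\big]\cdot\partial_t\vv .
\end{split}
\end{equation}
The first integral on the right is $\lesssim mYZ$. The $L^2$ norm of the bracket is
\[
\lesssim\|\partial_tr\|_4\|\vv\|_4\,m+mY+m\|\nabla\partial_t\vv\|_2\lesssim mZ,
\]
so the second integral is also $\lesssim mYZ$. Together with \eqref{u7}, this gives
\begin{equation}\label{u9}
(Y^2)'+2a(\partial_t\vv,\partial_t\vv)\lesssim mYZ .
\end{equation}

\begin{Remark}
Both computations are valid for strong solutions. The field $\vv\in L^2(0,\tau;C^1(\overline\Omega))$ is tangent to $\partial\Omega$, so its flow $\Phi_t$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. The equation for $\vg$ holds along this flow, as one sees by differentiating in space the formula $\log r(t)\circ\Phi_t=\log r_0-\int_0^t\Div\vv(t')\circ\Phi_{t'}\,\mathrm{d}t'$.

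For \eqref{u8}, differentiating the weak form of the momentum equation shows that $\partial_t(r\partial_t\vv)\in L^2(0,\tau;X')$. Multiplication by $r^{\pm1/2}\in C([0,\tau];W^{1,4})$ is bounded on $X$, and $\partial_tr\in L^\infty(0,\tau;L^4)$. Hence $\vz=\sqrt r\,\partial_t\vv$ satisfies $\vz\in L^2(0,\tau;X)$ and $\partial_t\vz\in L^2(0,\tau;X')$. By \cite[Chapter III, Lemma 1.2]{Tem}, $\|\vz\|_2^2$ is absolutely continuous, with derivative
\[
2\langle\partial_t\vz,\vz\rangle=2\langle\partial_t(r\partial_t\vv),\partial_t\vv\rangle-\int\partial_tr\,|\partial_t\vv|^2 .
\]
\end{Remark}

\subsection{Closing the estimates}

By \eqref{k5}, $Z^2\lesssim a(\partial_t\vv,\partial_t\vv)+(\ep^{-2}+m^2)Y^2$. Young's inequality thus turns \eqref{u9} into the linear inequality
\[
(Y^2)'+cZ^2\lesssim(\ep^{-2}+m^2)\,Y^2 .
\]
Gronwall's lemma and \eqref{u3} give
\begin{equation}\label{u10}
\sup_{[0,\tau]}Y^2+\int_0^\tau Z^2\dt\lesssim e^{cT/\ep^2}.
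\end{equation}
Since $m+\|\partial_t\vv\|_2\lesssim Z$, it follows from \eqref{u6} and H\"older's inequality that
\begin{equation}\label{u11}
B(\tau)\lesssim\int_0^\tau\|\vw\|_2^{1/11}Z^{21/11}\dt\le\Big(\int_0^\tau\|\vw\|_2^2\dt\Big)^{1/22}\Big(\int_0^\tau Z^2\dt\Big)^{21/22}.
\end{equation}
Inserting \eqref{u4} and \eqref{u10}, we conclude that
\begin{equation}\label{u12}
B(\tau)^{22}\le C_2\,T\,\delta^2\,e^{C_2T/\ep^2}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{SP}

Take $C=\max\{C_1,C_2\}$ and assume \eqref{m2}. Then $\delta\le\ep^{11/4}e^{-C_1T}$, so the preceding estimates apply. By \eqref{u12}, $B(\tau)\le1$ implies
\[
B(\tau)^{22}\le CT\,e^{-CT/\ep^2}\le CT\,e^{-CT}\le e^{-1}<1 .
\]
By continuity, $B<1$ on all of $[0,T]\cap[0,T_{\max})$. Thus \eqref{u3} and \eqref{u10} hold on this interval, and they bound $\|r\|_{W^{1,4}}+\|1/r\|_\infty$. Moreover, \eqref{k4} with $q=2$, \eqref{u3} and \eqref{u5} give
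\[
\|\vv\|_{W^{2,2}}\le c_\Omega\big(Y+\|\nabla\vv\|_4\big)\le c_\Omega Y+\tfrac12\|\vv\|_{W^{2,2}}+c'_\Omega\|\vv\|_2 ,
\]
where the last step uses the compactness of $W^{2,2}\subset W^{1,4}$. The constants here may depend on $\Omega$, which is harmless. So $\|\vv\|_{W^{2,2}}$ is bounded too, and Proposition \ref{P1} shows that $T_{\max}>T$.

The condition $\delta\le\omega$ implies \eqref{m2}, because $\omega\le\ep^5\exp(-C\ep^{-16/5}T)$ and $\ep\le1$.

Finally, \eqref{k6} and \eqref{m2} give $\|r_0-\vr_0\|_\infty\le C_3\ep^2e^{-CT}$ with $C_3=C_3(\alpha,\beta,K)$. This is at most $1/(2U)$ if $\ep^2\le1/(2UC_3)$. The same is true if $T\ge T_0>0$ and $C$ is enlarged so that $CT_0\ge\log(2UC_3)$. In both cases $r_0\ge1/(2U)$ holds automatically, and we may use the constant belonging to $\underline\vr=1/(2U)$. \qed

\section{Application to thin domains}\label{A}

For fixed $T$, the radii \eqref{i5} and \eqref{m2} are exponentially small as $\ep\to0$. In our proof, the rate $\ep^{-2}$ comes only from the lower order term in \eqref{k5}. The momentum equation allows us to treat that term as a source instead. We do not optimize the resulting power of $\ep$.

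\begin{Theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, there is a constant $C=C(\alpha,\beta,K,V_0,U,\underline\vr)$ such that all admissible data with $r_0\ge\underline\vr$ and
\[
\delta\le\ep^{42}e^{-CT}
\]
generate a unique strong solution on $[0,T]$.
\end{Theorem}

\begin{proof}
For $C\ge C_1$, Sections \ref{SB}--\ref{SH} and inequality \eqref{u11} apply without change. Testing the momentum equation with $\partial_t\vv$ and using \eqref{u3}, we find
\[
\int r|\partial_t\vv|^2=-a(\vv,\partial_t\vv)+\int p(r)\Div\partial_t\vv-\int r(\vv\cdot\nabla\vv)\cdot\partial_t\vv\lesssim mZ .
\]
Hence \eqref{k5} gives $Z^2\lesssim a(\partial_t\vv,\partial_t\vv)+\ep^{-2}mZ+m^2Y^2$. By Young's inequality and \eqref{u9},
\[
(Y^2)'+cZ^2\lesssim m^2\big(Y^2+\ep^{-4}\big).
\]
Gronwall's lemma, applied to $Y^2+\ep^{-4}$, yields \eqref{u10} with the right-hand side $\ep^{-4}e^{cT}$. Then \eqref{u4} and \eqref{u11} give
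\[
B(\tau)^{22}\le C_4\,T\,\delta^2\,\ep^{-84}e^{C_4T}.
\]
With $C=\max\{C_1,C_4\}$, the right-hand side is at most $CTe^{-CT}<1$, and we conclude as in Section \ref{SP}.
\end{proof}

\end{document}
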